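# A short proof of hardness self-amplification for linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couteau, Melissaris and Sajith showed that an algorithm solving an $\alpha$ fraction of random linear systems over a finite field can be turned, with overhead linear in $1/\alpha$, into one that solves every system for almost every matrix. We prove both forms of their theorem in about a page, for all finite fields at once. The proof uses no Markov chain on $\mathrm{GL}_n$, no invertibility tests and no Fourier analysis. Their exceptional fraction $2^{-n^{0.32}}$ also relies on fast rectangular matrix multiplication. A short additional argument removes fast matrix multiplication altogether and improves the fraction to $2^{-\sqrt n}$.

## 1. Known results and what is new

We use the model of [CMS]. Time is counted in operations over $\mathbb F=\mathbb F_q$, and sampling a uniform field element is one operation. A time-$T$ algorithm halts within $T$ steps on every input. Logarithms are natural, and $\omega$ is the matrix multiplication exponent.

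Throughout, $\mathcal O$ is a randomized time-$T$ algorithm and $\alpha>0$ is a known number such that
$$\Pr[\mathcal O(M,y)=M^{-1}y]\ge\alpha$$
for independent uniform $M\in\mathrm{GL}_n(\mathbb F)$ and $y\in\mathbb F^n$.

Call an algorithm a **$(\beta,\delta)$-solver** if:

- it never outputs a wrong solution, and
- for all but a $\beta$ fraction of $M\in\mathrm{GL}_n(\mathbb F)$, it outputs $M^{-1}y$ with probability at least $1-\delta$ for *every* $y$.

### Known results

The main result of Couteau, Melissaris and Sajith has two forms.

**Theorem 1** ([CMS, Theorem 4.6]). *For all $0<\beta,\delta<1/2$ there is a $(\beta,\delta)$-solver that makes at most $t=O(\alpha^{-1}\log\frac1{\beta\delta})$ calls to $\mathcal O$ and runs in time $O(t(T+n^2))$.*

Their statement also gives failure probability at most $\varepsilon$ in time $O((T+n^2)\alpha^{-1}\log\frac1\varepsilon)$, when $M$ is uniform and $y$ is any function of $M$. This is the case $\beta=\delta=\varepsilon/2$.

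**Theorem 2** ([CMS, Proposition 4.8]). *For all $1\le k\le n$ and $0<\delta<1/2$ there is a $(64q^{-2k}/\alpha,\ \delta)$-solver that makes at most $t=\lceil 8\alpha^{-1}\log\frac1\delta\rceil$ calls to $\mathcal O$ and runs in time $O(t(T+n^2k^{\omega-2+o(1)}))$.*

For $\alpha\ge n^{-O(1)}$, their headline bound [CMS, §1.2] is a $(2^{-n^{0.32}},1/3)$-solver running in time $O((T+n^{2+o(1)})/\alpha)$. It comes from implementing Theorem 2 with the laser-method algorithm for rectangular matrix multiplication of [VXXZ].

I know of no other unconditional proof of these results. Vaikuntanathan and Zamir [VZ] obtain worst-case reductions under a cryptographic assumption.

### What is new

**A simpler proof of Theorems 1 and 2 (Section 2).** The reductions replace $(M,y)$ by $(RM,Ry)$. To prove Theorem 1, [CMS] take $R$ to be a *product* of matrices $I+u_iv_i^\top$. One singular factor makes all later products singular, so such factors must be detected and rejected. This produces a chain on $\mathrm{GL}_n$, which they analyse by comparison with a second chain on all matrices. The comparison is too weak over $\mathbb F_2$, which needs a different walk.

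We use the *sum* $I+\sum_i u_iv_i^\top$ instead. A singular value of this sum wastes one call and does no harm later. So nothing is rejected, and there is only one chain.

The one estimate we need also has a short explanation. Adding many more than $n$ random rank-one matrices almost certainly randomizes a matrix completely. This slow randomization is a power of the fast one, so taking roots bounds the fast one.

**The headline bound without fast matrix multiplication (Section 3).** The same estimate gives the following new result.

**Theorem 3.** *For all $1\le k<n$ and $0<\delta<1/2$ there is a $(256q^{-2k}/\alpha,\ \delta)$-solver that makes at most $t=\lceil 8\alpha^{-1}\log\frac1\delta\rceil$ calls to $\mathcal O$ and runs in time $O(t(T+n^2\log^2n+nk^2))$.*

*In particular, for $\alpha\ge n^{-O(1)}$ and large $n$, taking $k=\lceil\sqrt n\rceil$ gives a $(2^{-\sqrt n},1/3)$-solver running in time $O((T+n^2\log^2n)/\alpha)$.*

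The table compares the ingredients.

| In [CMS] | Here |
|---|---|
| Fourier diagonalization over $\mathbb F_q$ (Lemma 4.1) | A union bound and an $m$-th root |
| Rank-one chain on $\mathrm{GL}_n$: determinant identity, rejection probability, positivity, spectral comparison (Lemma 4.3) | Not needed |
| The same analysis for rank $k$ (Lemma 4.5) | Not needed |
| A separate walk over $\mathbb F_2$ (Remark 4.7) | Not needed |
| Hitting lemma for positive semidefinite chains (Lemma 3.3) | A one-step recursion, by Cauchy–Schwarz |
| Rectangular matrix multiplication [VXXZ], for the headline bound | Polynomial multiplication |

The idea of low-rank updates, the masking of the right-hand side and the final Chebyshev step are from [CMS]. Other sources are credited in Section 4.

## 2. Proof of Theorems 1 and 2

For a real function $f$ on a space of matrices, $\mathbb Ef$ denotes its average over *all* matrices in the space, singular or not. We write $\|f\|^2=\mathbb E[f^2]$.

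### 2.1 The lemma

**Lemma.** *Let $U$ be a random $a\times k$ matrix with $\Pr[c^\top U=0]\le\varepsilon$ for every nonzero $c\in\mathbb F^a$. Let $W$ be an independent uniform $k\times b$ matrix. For $f:\mathbb F^{a\times b}\to\mathbb R$, put $(P_Uf)(N)=\mathbb E_{U,W}\,f(N+UW)$. Then*
$$\|P_Uf-\mathbb Ef\|\le\varepsilon\,\|f-\mathbb Ef\|\le\varepsilon\,\|f\|.$$

*Proof.* The operator $P_U$ fixes constants. It is symmetric, because $UW$ and $-UW$ have the same distribution. So the mean-zero functions have an orthonormal basis of eigenfunctions, and it suffices to bound their eigenvalues.

Suppose $P_Uf=\lambda f$ and $\mathbb Ef=0$. Scale $f$ so that $\max|f|=f(N)=1$ for some $N$. With $m$ independent copies of $(U,W)$,
$$\lambda^m=\mathbb E\,f(N+U_1W_1+\dots+U_mW_m).$$
Condition on $U_1,\dots,U_m$. If their columns together span $\mathbb F^a$, then $\sum_iU_iW_i$ is uniform and the conditional expectation is $0$. Otherwise some $c\ne0$ has $c^\top U_i=0$ for all $i$, which happens with probability at most $q^a\varepsilon^m$.

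Hence $|\lambda|^m\le q^a\varepsilon^m$. Taking $m$-th roots and letting $m\to\infty$ gives $|\lambda|\le\varepsilon$. ∎

A uniform $U$ satisfies the hypothesis with $\varepsilon=q^{-k}$.

### 2.2 The algorithm

The fraction of $n\times n$ matrices that are invertible is
$$\prod_{i=1}^n(1-q^{-i})\ge\tfrac12\Bigl(1-\sum_{i=2}^n2^{-i}\Bigr)>\tfrac14 .$$
So for any $f:\mathbb F^{n\times n}\to\mathbb R$ and $s>0$, Markov's inequality gives
$$\Pr_{M\in\mathrm{GL}_n}\bigl[\,|f(M)|>s\,\bigr]\le 4\|f\|^2/s^2. \tag{1}$$

For invertible $N$, let $h(N)$ be the probability that $\mathcal O(N,c)=N^{-1}c$ for uniform $c$. For singular $N$, let $h(N)=0$. Put $\mu=\mathbb Eh$. Then $\mu\ge\alpha/4$ and $\|h\|^2\le\mu$.

The input is $(M,y)$ with $M$ invertible. An *attempt with the matrix $R$* is:

> Sample a uniform $z\in\mathbb F^n$ and compute $\hat x=\mathcal O(RM,\ Ry+RMz)-z$. If $M\hat x=y$, output $\hat x$ and stop.

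An attempt never outputs a wrong solution. Given $RM$ and $Ry$, it takes time $T+O(n^2)$. If $RM$ is invertible, the queried right-hand side is uniform and the queried system has solution $M^{-1}y+z$. So for every $R$ and every $y$, the attempt succeeds with probability at least $h(RM)$.

Each of our solvers makes attempts with random matrices $R_1,\dots,R_t$, using a fresh $z$ and fresh coins each time, and outputs $\bot$ if all fail. For every $y$,
$$\Pr[\text{failure on }(M,y)]\le\mathbb E\prod_{j=1}^t\bigl(1-h(R_jM)\bigr). \tag{2}$$

### 2.3 Proof of Theorem 1

Take $R_j=I+\sum_{i\le j}u_iv_i^\top$, with independent uniform $u_i,v_i\in\mathbb F^n$. Each $R_jM$ is obtained from the previous one by adding $u_j(v_j^\top M)$, in time $O(n^2)$. The same holds for $R_jy$.

Let $P$ be the operator of the Lemma for a uniform $n\times1$ matrix $U$. Define functions on all of $\mathbb F^{n\times n}$ by
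$$F_0=1,\qquad F_{j+1}=P\bigl((1-h)F_j\bigr).$$
Since $M$ is invertible, the rows $v_j^\top M$ are independent and uniform. So $M,R_1M,R_2M,\dots$ is the walk with transition operator $P$. By conditioning on the first step and inducting, the right side of (2) equals $F_t(M)$.

Apply the Lemma with $\varepsilon=1/2$ to $f=(1-h)F_j$. Since $Pf$ has mean $\mathbb Ef$,
$$\|F_{j+1}\|^2=(\mathbb Ef)^2+\|Pf-\mathbb Ef\|^2\le\tfrac34(\mathbb Ef)^2+\tfrac14\|f\|^2 .$$
Here $\|f\|\le\|F_j\|$. By Cauchy–Schwarz, $(\mathbb Ef)^2\le\|1-h\|^2\|F_j\|^2\le(1-\mu)\|F_j\|^2$. Therefore
$$\|F_t\|^2\le(1-\tfrac34\mu)^t\le e^{-3\alpha t/16}.$$

For $t=\lceil16\alpha^{-1}\log\frac1{\beta\delta}\rceil$ this is at most $(\beta\delta)^3$. By (1), $F_t(M)>\delta$ for at most a $4\beta^3\delta\le\beta$ fraction of invertible $M$. ∎

### 2.4 Proof of Theorem 2

Let $R_1,\dots,R_t$ be independent copies of $R=I+UZ$, where $U\in\mathbb F^{n\times k}$ and $Z\in\mathbb F^{k\times n}$ are independent and uniform. Computing $RM=M+U(ZM)$ and $Ry$ takes $O((n/k)^2)$ products of $k\times k$ matrices, so time $O(n^2k^{\omega-2+o(1)})$.

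For invertible $M$ the matrix $ZM$ is uniform, so $\mathbb E_R\,h(RM)=(P_Uh)(M)$. The Lemma gives $\|P_Uh-\mu\|\le q^{-k}\sqrt\mu$. By (1) with $s=\mu/2$, we have $\mathbb E_R\,h(RM)\ge\mu/2\ge\alpha/8$ for all but a fraction
$$16q^{-2k}/\mu\le64q^{-2k}/\alpha$$
of invertible $M$. Outside this fraction, (2) is at most $(1-\alpha/8)^t\le\delta$. ∎

## 3. Removing fast matrix multiplication: proof of Theorem 3

In Section 2.4 the expensive operations are the products with the dense matrices $U$ and $Z$. We replace both by structured matrices, using the Lemma once for each. The only outside result needed is that polynomials of degree $O(n)$ over any field can be multiplied in $O(n\log n\log\log n)$ operations [CK].

**Hankel matrices.** A random $r\times k$ Hankel matrix has entries $Y_{ij}=s_{i+j}$, where the $s_\ell$ are independent and uniform. It has two standard properties.

1. Multiplying a vector by $Y$ or $Y^\top$ is one polynomial multiplication. For $r,k\le n$ it takes time $O(n\log^2n)$.
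2. For $c\ne0$, the row $c^\top Y$ is uniform. Indeed, let $c_\ell$ be the last nonzero entry of $c$. The $j$-th entry of $c^\top Y$ is $c_\ell s_{\ell+j}$ plus a combination of earlier $s_i$, and the preceding entries do not involve $s_{\ell+j}$.

**Construction.** Let $r=n-k$. Independently sample $r\times k$ Hankel matrices $Y,H$ and uniform $k\times k$ matrices $S,G$. For $X\in\mathbb F^{r\times k}$, put
$$A=\begin{pmatrix}I_k&0\\Y&I_r\end{pmatrix},\qquad 
J(X)=\begin{pmatrix}I_k&X^\top\\0&I_r\end{pmatrix},\qquad 
B=\begin{pmatrix}S&0\\-Y&I_r\end{pmatrix}.$$
The solver makes attempts with $t$ independent copies of
$$R=A\,J(HG)\,B.$$
Applying $R$ to a vector takes three products with Hankel matrices and two with $k\times k$ matrices. So $RM$ and $Ry$ take time $O(n^2\log^2n+nk^2)$.

For $M\in\mathbb F^{n\times n}$, define
$$g(M)=\mathbb E\,h\bigl(AJ(HG)BM\bigr),\qquad g^*(M)=\mathbb E\,h\bigl(AJ(X)BM\bigr),$$
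where $X$ is uniform and independent of everything else.

**Step 1: $g^*$ is close to $\mu$.** Multiplying out gives $AJ(X)B=I+UZ$, where
$$U=\begin{pmatrix}I_k\\Y\end{pmatrix},\qquad Z=\bigl(S-X^\top Y-I_k\ \big|\ X^\top\bigr).$$
For every fixed $Y$, the matrix $Z$ is uniform. Hence $g^*(M)=(P_Uh)(M)$ for invertible $M$.

Let $c=(c_1,c_2)\ne0$. The row $c^\top U=c_1^\top+c_2^\top Y$ is nonzero if $c_2=0$, and uniform otherwise. So the Lemma applies with $\varepsilon=q^{-k}$:
$$\|P_Uh-\mu\|\le q^{-k}\sqrt\mu. \tag{3}$$

**Step 2: $g$ is close to $g^*$.** We claim that
$$\|g-g^*\|\le q^{-k}\sqrt\mu. \tag{4}$$
By the triangle inequality, it suffices to prove this with $Y$ and $S$ fixed in the definitions of $g$ and $g^*$. If $B$ is singular, both functions are zero. So assume that $B$ is invertible.

For $N\in\mathbb F^{n\times n}$, define $\phi_N:\mathbb F^{r\times k}\to\mathbb R$ by $\phi_N(X)=h(AJ(X)N)$. Sample a uniform $M$ as $B^{-1}J(X_0)N$, with $X_0$ and $N$ independent and uniform. Since $J(X)J(X_0)=J(X+X_0)$,
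$$g(M)-g^*(M)=(P_H\phi_N)(X_0)-\mathbb E\phi_N .$$
By property 2, the Lemma applies to $H$ with $\varepsilon=q^{-k}$. Squaring, and averaging over $X_0$ and then over $N$, gives
$$\|g-g^*\|^2\le q^{-2k}\,\mathbb E_N\|\phi_N\|^2=q^{-2k}\|h\|^2\le q^{-2k}\mu .$$
The equality holds because $AJ(X)N$ is uniform for each $X$. This proves (4).

**Conclusion.** The function $f=(g-g^*)+(P_Uh-\mu)$ equals $g-\mu$ on invertible matrices. By (3) and (4), $\|f\|\le2q^{-k}\sqrt\mu$. By (1) with $s=\mu/2$, we have $g(M)\ge\mu/2\ge\alpha/8$ for all but a fraction
$$64q^{-2k}/\mu\le256q^{-2k}/\alpha$$
of invertible $M$. Outside this fraction, (2) is at most $(1-\alpha/8)^t\le\delta$. ∎

**Remark.** The term $nk^2$ comes from $O(n/k)$ products of $k\times k$ matrices. If fast matrix multiplication is allowed, it becomes $nk^{\omega-1+o(1)}$. With $\omega<2.372$ [ADVXXZ], we can take $k=\lceil n^{0.72}\rceil$. For $\alpha\ge n^{-O(1)}$ and large $n$, this gives a $(2^{-n^{0.72}},1/3)$-solver, still in time $O((T+n^2\log^2n)/\alpha)$.

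## 4. Credit and scope

Bounding eigenvalues by the long-run rate of convergence is a classical device [LP, §12.2]. The time at which the $U_i$ first span is a strong uniform time in the sense of Aldous and Diaconis [AD]. The statement of the Lemma is a matrix form of the known link between dual universal hashing and small bias [DS, TH]. The recursion in Section 2.3 is a direct form of the expander hitting argument of [AKS].

Hashing with Hankel or Toeplitz matrices is standard [MNT]. The shape of the construction in Section 3, with a little true randomness between two cheap hashing layers, is reminiscent of Naor and Reingold [NR].

Our solvers may call $\mathcal O$ on singular matrices, and nothing is assumed about its answers there. If $\mathcal O$ were promised to be fast only on invertible inputs, one would stop it after $T$ steps.

Theorem 2 is recovered with exactly the constants of [CMS]. In Theorem 1, the constant hidden in the number of calls is 16 here, against 3 in their proof (8 over $\mathbb F_2$). We do not reprove their further results on matrix multiplication, approximate solvers or key agreement. A full worst-case reduction for linear systems remains open.
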